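\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\xbmt}{(X,\mathcal{B},\mu,T)}
\DeclareMathOperator{\Ad}{Ad}
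\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The spectrum of polynomial multi-correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xbmt$ be a measure preserving system and let $p_1,\dots,p_k\in\Z[t]$. We show that the nil component of
\[
\alpha(n)=\int T^{p_1(n)}f_1\cdots T^{p_k(n)}f_k\,d\mu
\]
comes from an inverse limit of nilsystems whose eigenvalues lie in the group generated by the eigenvalues of $T$. Moreira and Richter proved this for linear iterates and ergodic $T$, and asked about polynomial iterates and about commuting transformations. We show that the analogue for commuting transformations is false.

We also prove that the higher order frequencies of the nil component lie in the rational span of the spectrum of $T$. This has a converse, which identifies the closed linear span of all nil components arising from systems with spectrum in a given rational vector space.
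\end{abstract}

\section{Introduction}

In this paper a \emph{system} $\xbmt$ is an invertible measure preserving transformation of a standard probability space. Put $Tf:=f\circ T$, $\T:=\R/\Z$ and $e(x):=e^{2\pi ix}$. The \emph{discrete spectrum} $\sigma(T)$ consists of those $\theta\in\T$ for which $Tf=e(\theta)f$ has a non-zero solution in $L^2(X)$. The \emph{spectrum} $\sigma(u)$ of a bounded sequence $u$ consists of those $\theta\in\T$ for which $\frac1N\sum_{n=1}^Nu(n)e(-n\theta)$ does not tend to $0$. For a single correlation $\alpha(n)=\int f\cdot T^ng\,d\mu$, the mean ergodic theorem gives
\begin{equation}\label{eq:incl}
\sigma(\alpha)\subset\sigma(T).
\end{equation}
Our subject is this inclusion, and finer forms of it, for \emph{polynomial multi-correlation sequences}
\begin{equation}\label{eq:alpha}
\alpha(n)=\int_X T^{p_1(n)}f_1\cdots T^{p_k(n)}f_k\,d\mu,\qquad p_j\in\Z[t],\quad f_j\in L^\infty(X).
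\end{equation}

Bergelson, Host and Kra \cite{BHK} for arithmetic progressions in ergodic systems, and Leibman \cite{Lei10a,Lei15} in general, showed that
\begin{equation}\label{eq:dec}
\alpha(n)=\phi(n)+\omega(n),
\end{equation}
where $\phi$ is a nilsequence\footnote{A \emph{nilsystem} is a translation $R$ on a compact quotient $Y$ of a nilpotent Lie group by a discrete subgroup. A \emph{basic nilsequence} is a sequence $F(R^ny)$, $n\in\Z$, with $F\in C(Y)$ and $y\in Y$. A \emph{nilsequence} is a uniform limit of basic ones.} and $\omega$ is a null-sequence\footnote{That is, $\omega$ is bounded and $\frac1{N-M}\sum_{n=M}^{N-1}|\omega(n)|\to0$ as $N-M\to\infty$.}. The sequence $\phi$ is unique and is called the \emph{nil component} of $\alpha$. The decomposition does not say which nilsequences a given system can produce. Moreira and Richter \cite[Theorem 2.1]{MR} (see also \cite{MRc}) addressed this for ergodic $T$ and the iterates $0,n,\dots,kn$. They proved that, up to an arbitrarily small uniform error, $\phi$ comes from a $k$-step nilsystem whose spectrum is contained in $\sigma(T)$. In the remark following their theorem they asked whether it has analogues for polynomial iterates or for commuting transformations.

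The existence of decompositions like \eqref{eq:dec} is by now well understood. Leng \cite{Leng} established it for commuting transformations with linear iterates, and Andreevski and Hern\'andez \cite{AH} for polynomial iterates of nilpotent actions. Shalom \cite{Sha} described the error term on nilsystems. These results do not relate the frequencies of $\phi$ to $\sigma(T)$.

On the spectral side, the closest results we know of concern rational frequencies. Frantzikinakis \cite{Fra08} found limit formulas in totally ergodic systems for three polynomials and for multiples of one polynomial. Recently Ouyang, Qiu and Ye \cite{OQY} proved that polynomial orbit closures of the diagonal over a connected minimal nilsystem are connected. They deduced that if $T^q$ is ergodic and $p_j(0)=0$, then $\mu(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_k(n)}A)$ has the same mean on every residue class modulo $q$. Their statement does not cover irrational frequencies, nor a frequency such as $\frac14$ when $\frac12\in\sigma(T)$.

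We answer both parts of the question of Moreira and Richter. Their theorem, and with it \eqref{eq:incl}, extends to all sequences \eqref{eq:alpha} (Theorem \ref{thm:main}(i)). It fails for commuting transformations, even when every non-trivial element of the group they generate is totally ergodic (Theorem \ref{thm:commuting}).

We also go beyond eigenvalues. The sequence $e(\beta n^2+\beta'n)$, with $\beta$ irrational, comes from a skew product on $\T^2$ whose spectrum is generated by $2\beta$, so a restriction on eigenvalues places no restriction on $\beta'$. Theorem \ref{thm:main}(ii) restricts all the coefficients of the nil component, and to our knowledge it is new even for linear iterates. Theorem \ref{thm:converse} shows that this restriction is sharp.

The proofs rest on the logarithmic derivative $g^{-1}g'$ of a polynomial curve $g$ in a nilpotent group. For a polynomial orbit of a nilrotation $a$ it depends linearly on $\log a$, although the orbit itself does not. Interpolation to real times and logarithmic derivatives are also used in \cite{OQY}, within an induction on the step. Here they give a limit formula for arbitrary polynomial iterates (Theorem \ref{thm:orbit}) and a family of projections on nilsequences (Proposition \ref{prop:proj}). We use neither the results of \cite{MR} nor those of \cite{OQY}.

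\paragraph{Structure of the paper:}
Section \ref{sec:results} states the results. Section \ref{sec:prelim} collects background and constructs the projections. Section \ref{sec:nil} treats nilsystems, except for one step that is postponed to Section \ref{sec:orbit}. Section \ref{sec:proofs} passes to general systems and derives the ergodic theorems. Section \ref{sec:sharp} contains the converse and the counterexample.

\section{Statement of results}\label{sec:results}

We write $\langle I\rangle$ for the subgroup generated by $I\subset\T$, and we identify subsets of $\T$ with their preimages in $\R$. Uniform Ces\`aro limits are denoted by
\[
\E_n u(n):=\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}u(n).
\]
A \emph{frequency space} is a $\Q$-linear subspace of $\R$ containing $\Q$. The frequency space spanned by $\sigma(T)$ is denoted by $V(T)$. It is countable.

Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fg$ and a lattice $\Gamma$. Let $\fg_\Q$ be the $\Q$-span of $\log\Gamma$. A map $g\colon\R\to G$ is \emph{polynomial} if $\log g$ is a polynomial. Its \emph{logarithmic derivative} $Dg(t):=g(t)^{-1}g'(t)$ is then a polynomial with values in $\fg$.

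\begin{Definition}\label{def:V}
Let $V$ be a frequency space. A \emph{basic $V$-nilsequence} is a sequence $F(g(n)\Gamma)$, where $F\in C(G/\Gamma)$ and $g$ is a polynomial map such that $Dg$ is a finite sum $\sum_l v_lB_l$ with $v_l\in V$ and $B_l\in\fg_\Q[t]$. The uniform closure of the set of basic $V$-nilsequences is denoted by $\cN(V)$.
\end{Definition}

For instance, $e(P(n))\in\cN(V)$ if the non-constant coefficients of $P\in\R[t]$ lie in $V$. Likewise $F(b^n\Gamma)\in\cN(V)$ if all coordinates of $\log b$ in a basis of $\fg_\Q$ lie in $V$. The eigenvalues of $b$ on $G/\Gamma$, in contrast, only involve $\log b$ modulo $[\fg,\fg]$.

\begin{Theorem}\label{thm:main}
Let $\xbmt$ be a system, not necessarily ergodic. Let $\alpha$ be as in \eqref{eq:alpha} and let $\phi$ be its nil component.
\begin{enumerate}[label=(\roman*)]
\item We have $\sigma(\alpha)\subset\sigma(T)$. Moreover, $\phi(n)=F(R^ny)$ for some $F\in C(Y)$ and $y\in Y$, where $(Y,R)$ is a minimal inverse limit of nilsystems with $\sigma(Y,R)\subset\langle\sigma(T)\rangle$.
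\item We have $\phi\in\cN(V(T))$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
If $T$ is ergodic, then $\langle\sigma(T)\rangle=\sigma(T)$. If in addition the iterates are $0,n,\dots,kn$, then $\phi$ is a $k$-step nilsequence by \cite{BHK}, and our $Y$ is an inverse limit of $k$-step nilsystems. Approximating $F$ by a function on one of them gives \cite[Theorem 2.1]{MR}.

In (i) the polynomials must have integer coefficients, and not merely integer values. Indeed, the rotation on two points has the correlation sequence $(-1)^{n(n-1)/2}$, whose spectrum contains $\frac14$.
\end{Remark}

Part (ii) has the following converse.

\begin{Theorem}\label{thm:converse}
For every frequency space $V$, the following subspaces of $\ell^\infty(\Z)$ coincide:
\begin{enumerate}[label=(\alph*)]
\item $\cN(V)$;
\item the closed span of the nil components of the sequences \eqref{eq:alpha}, over all systems with $\sigma(T)\subset V$;
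\item the closed span of the nil components of the sequences $\int f_0\cdot T^nf_1\cdots T^{kn}f_k\,d\mu$, over all $k$ and all ergodic systems with $\sigma(T)\subset V$.
\end{enumerate}
\end{Theorem}

For commuting transformations, eigenvalues do not control the spectrum of correlations.

\begin{Theorem}\label{thm:commuting}
For every non-zero $\theta\in\T$ there are commuting transformations $T_1,T_2$ of $\T^4$ preserving Haar measure, and characters $f_1,\dots,f_4$, such that
\[
\int T_1^nf_1\cdot T_2^nf_2\cdot T_1^{-n}f_3\cdot T_2^{-n}f_4\,d\mu=e(n\theta)\qquad(n\in\Z),
\]
although $T_1^rT_2^s$ is totally ergodic for all $(r,s)\neq(0,0)$ and $\theta$ is not in the group generated by all the sets $\sigma(T_1^rT_2^s)$. If $\theta$ is irrational, then it is not in the frequency space spanned by these sets either.
\end{Theorem}

Theorem \ref{thm:main} yields multiple ergodic theorems. In the next two statements $\xbmt$ is a system, $p_1,\dots,p_k\in\Z[t]$, $f_1,\dots,f_k\in L^\infty(X)$, and limits of functions are taken in $L^2(X)$. A bounded sequence is \emph{Besicovitch almost periodic} if it is a limit of trigonometric polynomials in the seminorm $\limsup_N\frac1N\sum_{n=1}^N|u(n)|$.

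\begin{Theorem}\label{thm:weights}
\begin{enumerate}[label=(\alph*)]
\item Let $P\in\R[t]$. Assume that $P(t)=\theta t$ with $\theta\notin\sigma(T)$, or that some non-constant coefficient of $P$ lies outside $V(T)$. Then
\[
\E_n\, e(P(n))\prod_{j=1}^kT^{p_j(n)}f_j=0 .
\]
\item If $w$ is Besicovitch almost periodic and $\sigma(w)\cap\sigma(T)\subset\{0\}$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nw(n)\prod_{j=1}^kT^{p_j(n)}f_j=\Big(\lim_{N\to\infty}\frac1N\sum_{n=1}^Nw(n)\Big)\,\E_n\prod_{j=1}^kT^{p_j(n)}f_j .
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:beatty}
Let $\theta>0$ and $\beta\in\R$, and assume that $\sigma(T)\cap\langle\theta^{-1}\rangle=\{0\}$. Then
\[
\E_n\prod_{j=1}^kT^{p_j(\lfloor\theta n+\beta\rfloor)}f_j=\E_n\prod_{j=1}^kT^{p_j(n)}f_j .
\]
\end{Theorem}

For $p_j(n)=jn$, Theorems \ref{thm:weights}(b) and \ref{thm:beatty} give the corresponding results of \cite{MR}. The case $\theta\in\N$ of Theorem \ref{thm:beatty} contains the equality of means from \cite{OQY} quoted above.

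\section{Preliminaries}\label{sec:prelim}

\subsection{Rational structures}

From now on all groups denoted by $G,H,J,K,L$ are connected, simply connected nilpotent Lie groups, and $b^t:=\exp(t\log b)$. The following facts can be found in \cite[Chapter 5]{CG}.

Given a lattice $\Gamma\subset G$, the space $\fg_\Q$ is a $\Q$-form of $\fg$. Its elements, and their exponentials, are called \emph{rational}. A subgroup $H=\exp\fh$ is \emph{rational} if $\fh$ is spanned by rational vectors, and in that case $H\cap\Gamma$ is a lattice in $H$. If $H$ is also normal, then $\Gamma$ projects to a lattice in $G/H$. If $c\in G$ is rational, then $c\Gamma c^{-1}$ is commensurable with $\Gamma$, and so defines the same $\fg_\Q$.

A linear functional on $\fg$ is \emph{rational} if it maps $\fg_\Q$ into $\Q$. A \emph{character} of $G$ is a continuous homomorphism $G\to\R$. We identify characters with the functionals that vanish on $[\fg,\fg]$. Every rational character has a positive integer multiple that maps $\Gamma$ into $\Z$.

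\subsection{Polynomial maps and equidistribution}

Products and inverses of polynomial maps are polynomial. The operator $D$ commutes with homomorphisms and is unaffected by left multiplication by a constant. The product rule gives
\begin{equation}\label{eq:D}
D(gc^{-1})=\Ad(c)(Dg-Dc),\qquad (\eta\circ g)'=\eta(Dg)\quad\text{for every character }\eta.
\end{equation}

If $u=\log g$, then $Dg=u'-\frac12[u,u']+\cdots$ is a finite rational combination of iterated brackets. Given $B\in\fg[t]$, one can therefore solve $Dg=B$, $g(0)=1$ successively modulo the terms of the lower central series. The solution is unique and polynomial. By uniqueness it takes values in every connected subgroup whose Lie algebra contains the values of $B$. If $B\in\fg_\Q[t]$, then $\log g\in\fg_\Q[t]$, and in that case $n\mapsto g(n)\Gamma$ is periodic (see \cite[Appendix A]{GT}).

Let $\Delta$ be a lattice in $H$. We call a polynomial map $h\colon\R\to H$ \emph{irrational in $H$} if $(\eta\circ h)'\notin\Q[t]$ for every non-zero rational character $\eta$ of $H$. This property does not change if $\Delta$ is replaced by a commensurable lattice. Leibman's equidistribution criterion and Weyl's theorem give the following.

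\begin{Theorem}[{\cite{Lei05a}}]\label{thm:equi}
If $h$ is irrational in $H$, then for all $q\in\N$, $r\in\Z$ and $F\in C(H/\Delta)$,
\[
\E_nF(h(qn+r)\Delta)=\int_{H/\Delta}F ,
\]
where the integral is taken with respect to the invariant probability measure.
\end{Theorem}

The next lemma is an explicit form of the factorization of polynomial sequences in \cite{Lei05a,GT}.

\begin{Lemma}\label{lem:split}
Let $g\colon\R\to G$ be polynomial with $g(0)=1$ and $Dg=B_0+\sum_{l=1}^mw_lB_l$, where $B_l\in\fg_\Q[t]$ and $1,w_1,\dots,w_m$ are linearly independent over $\Q$. Define $c$ by $Dc=B_0$ and $c(0)=1$, and put $C_l:=\Ad(c)B_l\in\fg_\Q[t]$. Let $H$ be the rational subgroup whose Lie algebra is generated by the values of $C_1,\dots,C_m$. Then $h:=gc^{-1}$ takes values in $H$, satisfies $Dh=\sum_{l=1}^m w_lC_l$, and is irrational in $H$.
\end{Lemma}

\begin{proof}
The formula for $Dh$ follows from \eqref{eq:D}, and it implies that $h$ takes values in $H$. If $\eta$ is a non-zero rational character of $H$, then the polynomials $\eta(C_l)\in\Q[t]$ are not all zero. Hence $(\eta\circ h)'=\sum_lw_l\eta(C_l)\notin\Q[t]$.
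\end{proof}

In this situation let $Q$ be a period of $c(n)\Gamma$. For $F\in C(G/\Gamma)$ and $n\equiv r\pmod Q$ we have
\begin{equation}\label{eq:classes}
F(g(n)\Gamma)=F_r(h(n)\Delta_r),\quad\text{where}\quad\Delta_r:=H\cap c(r)\Gamma c(r)^{-1},\quad F_r(y\Delta_r):=F(yc(r)\Gamma).
\end{equation}

\subsection{Nilsystems and nilsequences}

We use the following known facts.
\begin{enumerate}[label=(N\arabic*)]
\item Orbit closures in nilsystems are minimal nilsystems. Every minimal (equivalently, ergodic) nilsystem is isomorphic to the closure of $\{a^n\Gamma:n\in\Z\}$ in some $G/\Gamma$ with $G$ connected and simply connected \cite{Lei05a,HK18}.
\item A minimal inverse limit of nilsystems is uniquely ergodic, and its eigenfunctions are continuous. Each of its topological factors is again an inverse limit of nilsystems, and a bound on the step passes to the factor \cite{HKM,DDMSY,HK18}.
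\item If $g$ is polynomial and $F$ is continuous, then $F(g(n)\Gamma)$ is a basic nilsequence \cite{Lei05a}.
\item If $\psi$ is a nilsequence and $\omega$ is a null-sequence, then $\|\psi\|_\infty\le\|\psi+\omega\|_\infty$ \cite{Lei15}.
\end{enumerate}
Nilsequences form an algebra on which $\E_n$ is defined. We put $\langle u,v\rangle:=\E_nu(n)\overline{v(n)}$, and orthogonality always refers to this form. By (N4), a nilsequence that is orthogonal to itself is zero.

\begin{Theorem}[{\cite{HK05,HK05p,Lei05b}; see \cite[Section 5]{Lei15}}]\label{thm:char}
Every sequence \eqref{eq:alpha} has a decomposition \eqref{eq:dec}. If $T$ is ergodic and $\varepsilon>0$, then $\alpha$ is the sum of a null-sequence, a sequence bounded by $\varepsilon$, and a polynomial multi-correlation sequence of continuous functions on an ergodic nilsystem that is a factor of $T$.
\end{Theorem}

\begin{Lemma}\label{lem:shift}
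Let $u_1,\dots,u_m$ be nilsequences, and let $(Y,R)$ be the orbit closure of $y=(u_1,\dots,u_m)$ under the shift on $(\C^m)^\Z$. Then $(Y,R)$ is a minimal inverse limit of nilsystems. Every $\theta\in\sigma(Y,R)$ belongs to the spectrum of some finite product of shifts of the $u_i$ and their conjugates.
\end{Lemma}

\begin{proof}
Write each $u_i$ as a uniform limit of basic nilsequences, and take the orbit closure of the base point in the product of all the nilsystems involved. By (N1) this is a minimal inverse limit of nilsystems. Each $u_i$ is obtained by evaluating a continuous function along the orbit of the base point. Hence $Y$ is a factor of this system, and (N2) applies.

Let $\chi$ be a continuous eigenfunction with eigenvalue $\theta$. By the Stone--Weierstrass theorem, some monomial $F$ in the coordinate functions and their conjugates satisfies $\int F\overline\chi\neq0$. By unique ergodicity this integral equals $\overline{\chi(y)}\,\E_nF(R^ny)e(-n\theta)$.
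\end{proof}

\subsection{Projecting onto a frequency space}

By taking products of groups one sees that the basic $V$-nilsequences form an algebra. It is invariant under shifts and conjugation, and it contains the periodic sequences. By (N1) and the Tietze extension theorem, every basic nilsequence is a basic $W$-nilsequence for some countable $W$.

\begin{Proposition}\label{prop:proj}
Let $V,W$ be frequency spaces and let $\psi$ be a basic $W$-nilsequence. There is a basic $(V\cap W)$-nilsequence $\Pi_V\psi$ such that $\|\Pi_V\psi\|_\infty\le\|\psi\|_\infty$ and $\psi-\Pi_V\psi\perp\cN(V)$.
\end{Proposition}

\begin{proof}
Choose a $\Q$-basis of $V\cap W$ containing $1$, and extend it to a basis of $V$ and to a basis of $W$. The union of these two bases is linearly independent.

Write $\psi(n)=F(g(n)\Gamma)$. After translating $F$ we may assume that $g(0)=1$. Expand $Dg$ in the basis of $W$ and apply Lemma \ref{lem:split}. We obtain $H$, $h$ and the representation \eqref{eq:classes}, with $Dh=\sum_wwC_w$, where $w$ runs over the basis elements other than $1$. Let $K$ be the rational normal subgroup of $H$ whose Lie algebra is the ideal generated by the values of those $C_w$ with $w\notin V$. Let $F_r^K$ be the average of $F_r$ over the compact $K$-orbits:
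\[
F^K_r(y\Delta_r):=\int_{K/(K\cap\Delta_r)}F_r(yu\Delta_r)\,du .
\]
This is a continuous function that descends to the nilmanifold of $H/K$. The logarithmic derivative of the image of $h$ in $H/K$ involves only elements $w\in V\cap W$. Therefore
\[
\Pi_V\psi(n):=F^K_r(h(n)\Delta_r)\qquad (n\equiv r\bmod Q,\ 0\le r<Q)
\]
is a basic $(V\cap W)$-nilsequence. By Theorem \ref{thm:equi} we have $\|F_r\|_\infty\le\|\psi\|_\infty$, which gives the norm bound.

Now let $\tilde\psi$ be a basic $V$-nilsequence. Treat it in the same way, using the basis of $V$, to obtain $\tilde H,\tilde h,\tilde C_w,\tilde\Delta_r,\tilde F_r$. With missing terms set equal to zero,
\[
D(h,\tilde h)=\sum_ww\,(C_w,\tilde C_w),\qquad\text{and}\qquad \tilde C_w=0\ \text{ for }w\notin V.
\]
By Lemma \ref{lem:split}, $(h,\tilde h)$ is irrational in the group $J\subset H\times\tilde H$ whose Lie algebra $\mathfrak j$ is generated by the values of the $(C_w,\tilde C_w)$. Since $\mathfrak j$ projects onto $\fh$, the set $\{Z:(Z,0)\in\mathfrak j\}$ is an ideal of $\fh$. It contains the values of $C_w$ for $w\notin V$. Hence $K\times\{1\}\subset J$.

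On a residue class modulo a common multiple of the two periods, Theorem \ref{thm:equi} shows that the mean of $(\psi-\Pi_V\psi)\overline{\tilde\psi}$ has the form
\[
\int_{J/(J\cap(\Delta_r\times\tilde\Delta_{s}))}(F_r-F_r^K)\otimes\overline{\tilde F_{s}} .
\]
Integrating first over the orbits of $K\times\{1\}$ gives $0$.
\end{proof}

\begin{Corollary}\label{cor:proj}
Let $U,V,W$ be frequency spaces.
\begin{enumerate}[label=(\alph*)]
\item If a nilsequence $\phi$ is orthogonal to every basic nilsequence $\psi$ with $\psi\perp\cN(V)$, then $\phi\in\cN(V)$.
\item If $\psi$ is a basic $W$-nilsequence, $\psi\perp\cN(V)$ and $U\cap W\subset V$, then $\psi\perp\cN(U)$.
\item If $P\in\R[t]$ has a non-constant coefficient outside $V$, then $e(P(n))\perp\cN(V)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The conditions $\Pi_V\psi\in\cN(V)$ and $\psi-\Pi_V\psi\perp\cN(V)$ determine $\Pi_V\psi$. So $\Pi_V$ is a linear map on basic nilsequences, and it does not increase the supremum norm. Let $\psi_i\to\phi$ uniformly with $\psi_i$ basic. Then $\Pi_V\psi_i$ converges uniformly to some $\phi_0\in\cN(V)$. The sequence $\psi_i-\Pi_V\psi_i$ is orthogonal to $\cN(V)$, and hence to $\phi$. In the limit, $\phi-\phi_0$ is orthogonal to both $\phi_0$ and $\phi$. Thus $\phi=\phi_0$.

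(b) We have $\Pi_U\psi\in\cN(U\cap W)\subset\cN(V)$. So $\langle\Pi_U\psi,\Pi_U\psi\rangle=\langle\psi,\Pi_U\psi\rangle=0$, and $\Pi_U\psi=0$.

(c) Run the construction of $\Pi_V$ with $G=\R$, $\Gamma=\Z$ and $g=P-P(0)$. Some $C_w$ with $w\notin V$ is non-zero. Hence $K=H=\R$ and every $F_r^K$ vanishes.
\end{proof}

\section{The special case of nilsystems}\label{sec:nil}

For nilsystems we prove a pointwise statement.

\begin{Theorem}\label{thm:nil}
Let $(X,\mu,T)$ be an ergodic nilsystem, let $p_1,\dots,p_k\in\Z[t]$ and let $f_1,\dots,f_k\in C(X)$. For $z\in X$ put $u_z(n):=\prod_{j=1}^kf_j(T^{p_j(n)}z)$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta\notin\sigma(T)$, then $\theta\notin\sigma(u_z)$ for almost every $z$.
\item If $\psi$ is a basic nilsequence with $\psi\perp\cN(V(T))$, then $u_z\perp\psi$ for almost every $z$.
\end{enumerate}
\end{Theorem}

The exceptional sets depend on $\theta$ and $\psi$; compare the example of Lian and Qiu in \cite{MRc}. We prove (ii) in this section and (i) in Section \ref{sec:orbit}.

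\subsection{A model for the nilsystem}\label{sec:model}

By (N1) we may take $X$ to be the closure of $\{a^n\Gamma\}$ in $G/\Gamma$, with $T$ the translation by $a$. Replace $(G,\Gamma,a)$ by $(G\times\R,\Gamma\times\Z,(a,1))$, which does not change $X$. Write
\[
\xi:=\log a=\xi_0+\theta_1\xi_1+\dots+\theta_m\xi_m,
\]
where $\xi_l\in\fg_\Q$ and $1,\theta_1,\dots,\theta_m$ are linearly independent over $\Q$. Passing to a rational subgroup, we may assume that $\xi_0,\dots,\xi_m$ generate $\fg$. Let $\fl$ be the ideal generated by $\xi_1,\dots,\xi_m$, and let $L:=\exp\fl$. The added real coordinate is a character that equals $1$ on $\xi_0$ and vanishes on $\fl$. Therefore
\[
\fg=\R\xi_0\oplus\fl\qquad\text{and}\qquad[\fg,\fg]\subset\fl .
\]

Apply Lemma \ref{lem:split} to $g(t)=a^t$. The vectors $C_l(t)=\Ad(\exp t\xi_0)\xi_l$, $l\ge1$, generate a subalgebra of $\fl$ that contains $\xi_1,\dots,\xi_m$ and is normalized by $\xi_0$. This subalgebra is thus an ideal, and so equals $\fl$. By \eqref{eq:classes} and Theorem \ref{thm:equi}, $X$ is the union of finitely many compact orbits $La^r\Gamma/\Gamma$, and $\mu$ is $L$-invariant.

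Let $q$ be the least positive integer with $a^q\in L\Gamma$. Then $X$ is the disjoint union of the sets $a^rL\Gamma/\Gamma$, $0\le r<q$, and $T$ permutes them cyclically. Fix $\gamma\in\Gamma\cap La^q$ and put
\[
c:=\gamma^{1/q},\qquad\zeta:=\log c .
\]
Then $\zeta$ is rational, $a\in Lc$ and $\fg=\R\zeta\oplus\fl$.

\begin{Lemma}\label{lem:eigen}
Let $\lambda$ be a character of $G$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is rational, then $\lambda(\xi)\in V(T)$.
\item If $\lambda(\zeta)=0$ and $\lambda(L\cap\Gamma)\subset\Z$, then $\lambda(\xi)+\frac1q\Z\subset\sigma(T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose $d\in\N$ with $d\lambda(\Gamma)\subset\Z$. Then $y\Gamma\mapsto e(d\lambda(y))$ is an eigenfunction with eigenvalue $d\lambda(\xi)$.

(b) The group $Lc^\Z=La^\Z$ acts transitively on $X$. If $yc^r\in\Gamma$ with $y\in L$, then $q\mid r$ and hence $y\in\Gamma$. So the stabilizer of the base point is $(L\cap\Gamma)\gamma^\Z$, and $\lambda$ maps it into $\Z$. Thus $y\Gamma\mapsto e(\lambda(y))$, for $y\in Lc^\Z$, is a well defined eigenfunction on $X$ with eigenvalue $\lambda(\xi)$. The cyclic permutation above shows that $\frac1q\in\sigma(T)$, and $\sigma(T)$ is a group.
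\end{proof}

\subsection{Generic points}

For $x\in L$ put $\xi_x:=\log(x^{-1}ax)=\Ad(x^{-1})\xi$. Note that $\xi_x-\xi\in[\fg,\fg]$. Let $W$ be a countable frequency space. We say that $x$ is \emph{$W$-generic} if every rational functional $\lambda$ on $\fg$ with $\lambda(\xi_x)\in W$ is a character.

\begin{Lemma}\label{lem:generic}
Almost every $x\in L$ is $W$-generic. If $x$ is $W$-generic and $\lambda$ is a non-zero rational functional with $\lambda(\zeta)=0$, then $\lambda(\xi_x)\notin\Q$.
\end{Lemma}

\begin{proof}
For a rational functional $\lambda$, the function $x\mapsto\lambda(\xi_x)$ is a polynomial in $\log x$. If it is not constant, then it avoids the countable set $W$ almost everywhere. There are only countably many $\lambda$, so it suffices to show that $\lambda$ is a character when this polynomial is constant.

In that case, differentiating at $x=1$ gives $\lambda([Z,\xi])=0$ for all $Z\in\fl$. Taking $Z$ rational and using the independence of $1,\theta_1,\dots,\theta_m$, we get $\lambda([\fl,\xi_l])=0$ for $0\le l\le m$. Since the $\xi_l$ generate $\fg$, the Jacobi identity gives $[\fg,\fg]=\sum_l[\fg,\xi_l]$. Moreover $\fg=\R\xi_0+\fl$, and $[\xi_0,\xi_l]\in[\fl,\xi_0]$ for every $l$. So $[\fg,\fg]=\sum_l[\fl,\xi_l]$, and $\lambda$ is a character.

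For the second claim, suppose that $\lambda(\zeta)=0$ and $\lambda(\xi_x)\in\Q\subset W$. Then $\lambda$ is a character, so $\lambda(\xi_x)=\lambda(\xi_0)+\sum_{l\ge1}\theta_l\lambda(\xi_l)$. This forces $\lambda(\xi_l)=0$ for $l\ge1$. Hence $\lambda$ vanishes on $\fl$ as well as on $\zeta$, and $\lambda=0$.
\end{proof}

Almost every point of $X$ has the form $T^r(x\Gamma)$ with $x$ being $W$-generic. We may replace $f_j$ by $T^{r+p_j(0)}f_j$. It is therefore enough to prove the conclusions of Theorem \ref{thm:nil} when
\begin{equation}\label{eq:wlog}
p_1(0)=\dots=p_k(0)=0\qquad\text{and}\qquad z=x\Gamma\ \text{ with $x\in L$ being $W$-generic},
\end{equation}
for a countable frequency space $W$ that may depend on $\theta$ or $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:nil}(ii)]
Choose a countable $W$ such that $\psi$ is a basic $W$-nilsequence, and assume \eqref{eq:wlog}. Extend the $f_j$ continuously to $G/\Gamma$. Then $u_z(n)=(f_1\otimes\dots\otimes f_k)(g(n)\Gamma^k)$, where
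\[
g(t)=\big(x\exp(p_j(t)\xi_x)\big)_{j=1}^k,\qquad Dg(t)=\big(p_j'(t)\xi_x\big)_{j=1}^k .
\]
So $u_z\in\cN(U)$, where $U$ consists of the numbers $\rho+\lambda(\xi_x)$ with $\rho\in\Q$ and $\lambda$ a rational functional on $\fg$. If such a number lies in $W$, then $\lambda$ is a character, and $\lambda(\xi_x)=\lambda(\xi)\in V(T)$ by Lemma \ref{lem:eigen}(a). Hence $U\cap W\subset V(T)$. By Corollary \ref{cor:proj}(b), $\psi\perp\cN(U)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and its corollaries}\label{sec:proofs}

\subsection{From nilsystems to general systems}

Let $\mu=\int\mu_s\,ds$ be the ergodic decomposition of $\mu$, and write $T_s$ for the system $(X,\mathcal B,\mu_s,T)$.

\begin{Lemma}\label{lem:components}
If $\theta\notin\sigma(T)$, then $\theta\notin\sigma(T_s)$ for almost every $s$. If $W\subset\R$ is countable, then $V(T_s)\cap W\subset V(T)$ for almost every $s$.
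\end{Lemma}

\begin{proof}
Let $A$ range over a countable algebra generating $\mathcal B$. The averages $\frac1N\sum_{n=1}^Ne(-n\theta)T^n1_A$ converge $\mu$-almost everywhere, by Birkhoff's theorem for the product of $T$ with a rotation. Their limit is $0$ because $\theta\notin\sigma(T)$. So for almost every $s$ they tend to $0$ in $L^2(\mu_s)$ for all $A$, and this implies $\theta\notin\sigma(T_s)$.

Each $\sigma(T_s)$ is a group, so $\theta\in V(T_s)$ if and only if $d\theta\in\sigma(T_s)$ for some $d\in\N$. The second claim follows by applying the first to all $d\theta$ with $d\in\N$ and $\theta\in W\setminus V(T)$.
\end{proof}

\begin{Proposition}\label{prop:orth}
Let $\alpha$ be as in \eqref{eq:alpha}. Suppose that $\psi(n)=e(n\theta)$ with $\theta\notin\sigma(T)$, or that $\psi$ is a basic nilsequence with $\psi\perp\cN(V(T))$. Then $\langle\alpha,\psi\rangle=0$.
\end{Proposition}

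\begin{proof}
All the means below exist by \eqref{eq:dec}, so they can be computed along the intervals $[1,N]$. By Lemma \ref{lem:components} and Corollary \ref{cor:proj}(b), the hypothesis on $\psi$ also holds for almost every $T_s$. By dominated convergence we may thus assume that $T$ is ergodic.

The hypothesis on $\psi$ passes to factors as well. By Theorem \ref{thm:char} we may therefore assume that $X$ is an ergodic nilsystem and that the $f_j$ are continuous. Then $\alpha(n)=\int u_z(n)\,d\mu(z)$, and the claim follows from Theorem \ref{thm:nil} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\langle\phi,\psi\rangle=\langle\alpha,\psi\rangle$ for every nilsequence $\psi$. So part (ii) follows from Proposition \ref{prop:orth} and Corollary \ref{cor:proj}(a). The same proposition gives $\sigma(\alpha)\subset\sigma(T)$.

Let $(Y,R)$ be the orbit closure of $y:=\phi$ under the shift, and let $F$ be the coordinate function at $0$. Then $\phi(n)=F(R^ny)$. By Lemma \ref{lem:shift}, $(Y,R)$ is a minimal inverse limit of nilsystems, and each $\theta\in\sigma(Y,R)$ lies in the spectrum of a product
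\[
\phi_1(n+n_1)\cdots\phi_m(n+n_m),\qquad\phi_i\in\{\phi,\overline\phi\},\quad n_i\in\Z .
\]
Replacing $\phi$ by $\alpha$ changes this product by a null-sequence. The new product is a polynomial multi-correlation sequence of the $m$-fold product system $T\times\dots\times T$, with the polynomials $p_j(t+n_i)\in\Z[t]$. Proposition \ref{prop:orth}, applied to that system, gives $\theta\in\sigma(T\times\dots\times T)$. Every eigenvalue of the product system is a sum of $m$ elements of $\sigma(T)$. Hence $\theta\in\langle\sigma(T)\rangle$.
\end{proof}

\subsection{Weighted averages and Beatty sequences}

Put $A(n):=\prod_{j=1}^kT^{p_j(n)}f_j$. The limit $\E_nA(n)$ exists in $L^2$ for every system \cite{HK05p,Lei05b}. The same theorem, applied to the product of $T$ with a rotation on a torus, shows that $\E_ne(P(n))A(n)$ exists in $L^2$ for every $P\in\R[t]$. Indeed, $e(\beta n^i)=\overline{e(s)}\,e(s+n^i\beta)$ for all $s\in\T$.

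\begin{proof}[Proof of Theorem \ref{thm:weights}]
(a) Since the limit exists, it suffices to test it against $f_0\in L^\infty(X)$. The sequence $\int f_0\cdot A(n)\,d\mu$ has the form \eqref{eq:alpha}. It is orthogonal to $e(-P(n))$ by Proposition \ref{prop:orth}. Here we use the symmetry of $\sigma(T)$ in the first case and Corollary \ref{cor:proj}(c) in the second.

(b) By Besicovitch's approximation theorem (\cite{Bes}; see \cite[Section 3.4]{MR}), $w$ is a limit in the Besicovitch seminorm of trigonometric polynomials with frequencies in $\sigma(w)$. By (a) the assertion holds for each of them. Both sides are continuous in $w$ with respect to that seminorm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beatty}]
The number of $n\in\Z$ with $\lfloor\theta n+\beta\rfloor=m$ equals
\[
w(m)=\Big\lceil\frac{m+1-\beta}\theta\Big\rceil-\Big\lceil\frac{m-\beta}\theta\Big\rceil .
\]
This is a step function on $\T$ evaluated at $m/\theta$, and $\E_mw(m)=1/\theta$. So for each $\varepsilon>0$ there is a trigonometric polynomial $\rho$ with frequencies in $\langle\theta^{-1}\rangle$ such that $\E_m|w(m)-\rho(m)|<\varepsilon$. (If $\theta$ is rational, $w$ is itself such a polynomial.) Theorem \ref{thm:weights}(a) now gives $\E_mw(m)A(m)=\theta^{-1}\E_mA(m)$. Grouping the terms according to the value of $\lfloor\theta n+\beta\rfloor$, we obtain
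\[
\E_nA(\lfloor\theta n+\beta\rfloor)=\theta\,\E_mw(m)A(m)=\E_mA(m).\qedhere
\]
\end{proof}

\section{The converse and the case of commuting transformations}\label{sec:sharp}

\subsection{A proof of Theorem \ref{thm:converse}}

We adapt an argument of Frantzikinakis \cite{Fra15}, who used the constraints on progressions in a nilmanifold, due to Green and Tao, to approximate nilsequences by correlation sequences. The additional point here is to keep track of the spectrum.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Space (c) is contained in (b), and (b) is contained in (a) by Theorem \ref{thm:main}(ii). It remains to show that a basic $V$-nilsequence $\psi(n)=F(g(n)\Gamma)$ belongs to (c).

Let $d\ge1$ bound the degree of $\log g$. Put $G_0:=G$, and for $i\ge1$ let $G_i$ be the $\lceil i/d\rceil$-th term of the lower central series of $G$. This is a rational filtration, with $G_i=G$ for $i\le d$ and $G_i$ trivial for $i>s$, say. Let $\cP$ be the set of maps $u\colon\R\to G$ with $\log u(t)=\sum_{i=0}^st^iZ_i$ and $\exp Z_i\in G_i$. We use the following standard facts (see \cite[Section 6]{GT} and \cite[Chapter 14]{HK18}). The set $\cP$ is a nilpotent Lie group under pointwise multiplication. The subgroup $\cP_\Gamma:=\{u\in\cP:u(\Z)\subset\Gamma\}$ is cocompact. Each $u\in\cP$ has an expansion $u(t)=u_0u_1^{\binom t1}\cdots u_s^{\binom ts}$ with $u_i\in G_i$.

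Put $\ell:=s+1$. The expansion shows that $u\in\cP_\Gamma$ as soon as $u$ takes values in $\Gamma$ at $\ell$ consecutive integers. Hence $u\cP_\Gamma\mapsto(u(1)\Gamma,\dots,u(\ell)\Gamma)$ is a continuous injection of the compact space $\cP/\cP_\Gamma$ into $(G/\Gamma)^\ell$. Given $\varepsilon>0$, the Stone--Weierstrass theorem provides finitely many functions $F_{\nu,i}\in C(G/\Gamma)$ with
\[
\Big|F(u(0)\Gamma)-\sum_\nu\prod_{i=1}^\ell F_{\nu,i}(u(i)\Gamma)\Big|\le\varepsilon\qquad\text{for all }u\in\cP .
\]

Let $M:=\ell!$ and $v_{\nu,i}(m):=F_{\nu,i}(g(im/M)\Gamma)$. Each $v_{\nu,i}$ is a basic $V$-nilsequence. Taking $u(t)=g(n+mt/M)$ gives
\begin{equation}\label{eq:conv}
\Big|\psi(n)-\sum_\nu\prod_{i=1}^\ell v_{\nu,i}\big(m+\tfrac Mi\,n\big)\Big|\le\varepsilon\qquad\text{for all }m,n\in\Z .
\end{equation}
Let $(X,T)$ be the orbit closure of the tuple $(v_{\nu,i})$ under the shift. By Lemma \ref{lem:shift} and (N2) it has a unique invariant measure $\mu$, and each of its eigenvalues lies in the spectrum of an element of $\cN(V)$. Corollary \ref{cor:proj}(c) then gives $\sigma(T)\subset V$.

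Let $f_{\nu,i}$ be the coordinate functions at $0$. Averaging \eqref{eq:conv} over $m$ shows that $\psi$ is within $\varepsilon$ of $\sum_\nu\int\prod_iT^{(M/i)n}f_{\nu,i}\,d\mu$. Each summand is a correlation sequence as in (c), with $k=M$ and the unused functions equal to $1$. By (N4), $\psi$ is also within $\varepsilon$ of the sum of their nil components.
\end{proof}

\subsection{A proof of Theorem \ref{thm:commuting}}

\begin{proof}[Proof of Theorem \ref{thm:commuting}]
Regard $\theta$ as a real number. Choose $\kappa\in\C$ such that $1,\re\kappa,\im\kappa$ are linearly independent over $\Q$. If $\theta$ is irrational, also require that it lie outside their $\Q$-span. On $(\C/\Z[i])^2\cong\T^4$ define
\[
S_v(x,y):=\big(x+v\kappa,\ y+2vx+v^2\kappa+\tfrac14\bar v\theta\big),\qquad v\in\Z[i].
\]
These maps preserve Haar measure and satisfy $S_vS_{v'}=S_{v+v'}$. Put $T_1:=S_1$ and $T_2:=S_i$.

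The characters of the torus are $\chi_{w,z}(x,y)=e(\re(wx+zy))$ with $w,z\in\Z[i]$. The function $\chi_{w,z}\circ S_v$ is a constant multiple of $\chi_{w+2vz,z}$. For $v\ne0$, the characters with $z\neq0$ therefore span a subspace on which $S_v$ has Lebesgue spectrum. The character $\chi_{w,0}$ is an eigenfunction with eigenvalue $\re(wv\kappa)$, which is irrational unless $w=0$. So $S_v$ is totally ergodic and $\sigma(S_v)\subset\langle\re\kappa,\im\kappa\rangle$. By the choice of $\kappa$, this proves the assertions about $\theta$.

Let $f_1,\dots,f_4$ be the characters $\chi_{0,v}$ for $v=1,i,-1,-i$. Over these four values $\sum v=\sum v^2=\sum v^3=0$ and $\sum v\bar v=4$. Hence at every point
\[
\prod_v\chi_{0,v}(S_{nv}(x,y))=e\Big(\re\sum_v\big(vy+2nv^2x+n^2v^3\kappa+\tfrac14nv\bar v\theta\big)\Big)=e(n\theta).\qedhere
\]
\end{proof}

\section{Spectrum of polynomial orbits of the diagonal}\label{sec:orbit}

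It remains to prove Theorem \ref{thm:nil}(i). We keep the notation of Section \ref{sec:model} and assume that $p_j(0)=0$ for all $j$.

\subsection{The subgroup $H$ and a limit formula}

For $b\in G$ write $b^{\bp(t)}:=(b^{p_1(t)},\dots,b^{p_k(t)})$. Define linear maps $\Phi_t\colon\fl\to\fl^k$ by
\[
\Phi_t(Z):=\big(p_1'(t)\Ad(c^{p_1(t)})Z,\ \dots,\ p_k'(t)\Ad(c^{p_k(t)})Z\big).
\]
The map $\Phi_t$ is a polynomial in $t$ whose coefficients are rational linear maps. Let $H\subset L^k$ be the rational subgroup whose Lie algebra is generated by all $\Phi_t(Z)$ with $t\in\R$ and $Z\in\fl$.

For $b\in Lc$ put
\[
h_b(t):=b^{\bp(t)}c^{-\bp(t)} .
\]
At integer times these elements already occur in Leibman's study of the orbit of the diagonal \cite{Lei10b}, and in \cite{OQY}. We have $h_b(0)=1$ and $\log b-\zeta\in\fl$, and \eqref{eq:D} gives
\begin{equation}\label{eq:key}
Dh_b(t)=\Phi_t(\log b-\zeta).
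\end{equation}
In particular, $h_b$ takes values in $H$ for every $b\in Lc$.

Let $\eta$ be a rational character of $H$. Write $\eta\circ\Phi_t=\sum_{i\ge0}t^i\lambda_i$, and extend each $\lambda_i$ from $\fl$ to a rational functional on $\fg$ by setting $\lambda_i(\zeta)=0$. By \eqref{eq:key},
\begin{equation}\label{eq:eta}
(\eta\circ h_b)'(t)=\sum_{i\ge0}t^i\lambda_i(\log b)\qquad\text{for all }b\in Lc .
\end{equation}

Since the $p_j$ have integer coefficients, $p_j(n+q)\equiv p_j(n)\pmod q$. Therefore
\begin{equation}\label{eq:period}
b^{\bp(n+q)}\Gamma^k=b^{\bp(n)}\Gamma^k\qquad\text{whenever }b^q\in\Gamma\text{ and }n\in\Z .
\end{equation}
This applies in particular to $b=c$. Put $\Delta_r:=H\cap c^{\bp(r)}\Gamma^kc^{-\bp(r)}$, which is a lattice in $H$. For $x\in L$ and $n\equiv r\pmod q$ we have
\begin{equation}\label{eq:u}
u_{x\Gamma}(n)=F_{x,r}\big(h_{x^{-1}ax}(n)\Delta_r\big),\qquad\text{where}\quad F_{x,r}(y\Delta_r):=\prod_{j=1}^kf_j\big(xy_jc^{p_j(r)}\Gamma\big).
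\end{equation}

The following formula extends Ziegler's formula for linear iterates \cite{Zie}. For polynomial iterates, Leibman \cite{Lei10b} gave explicit descriptions of the orbit when the nilsystem is presented by a connected group or by a group with abelian identity component.

\begin{Theorem}\label{thm:orbit}
Let $x\in L$ be $W$-generic for some $W$. Then $h_{x^{-1}ax}$ is irrational in $H$, and for every $r\in\Z$,
\[
\E_n\prod_{j=1}^kf_j\big(T^{p_j(qn+r)}x\Gamma\big)=\int_{H/\Delta_r}\prod_{j=1}^kf_j\big(xy_jc^{p_j(r)}\Gamma\big)\,dy .
\]
\end{Theorem}

\begin{proof}
Let $\eta$ be a non-zero rational character of $H$. The vectors $\Phi_t(Z)$ generate the Lie algebra of $H$, so some $\lambda_i$ in \eqref{eq:eta} is non-zero. By Lemma \ref{lem:generic}, $\lambda_i(\xi_x)\notin\Q$. Hence $h_{x^{-1}ax}$ is irrational in $H$. The formula follows from \eqref{eq:u} and Theorem \ref{thm:equi}.
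\end{proof}

\subsection{A proof of Theorem \ref{thm:nil}(i)}

The idea is to express a frequency of the orbit through a character of $H$ and then to vary $b$ in \eqref{eq:eta}. Taking for $b$ a root of a lattice element shows that the frequency is an eigenvalue, and not just a rational multiple of one.

\begin{proof}[Proof of Theorem \ref{thm:nil}(i)]
Regard $\theta$ as a real number, put $W:=\Q+\Q\theta$, and assume \eqref{eq:wlog}. We suppose that $\theta\in\sigma(u_{x\Gamma})$ and show that $\theta\in\sigma(T)$. Write $h:=h_{x^{-1}ax}$. By \eqref{eq:u} there is an $r$ such that, with $F:=F_{x,r}$,
\begin{equation}\label{eq:nonzero}
\E_n\,e\big(-(qn+r)\theta\big)\,F\big(h(qn+r)\Delta_r\big)\ne0 .
\end{equation}

\emph{Step 1: a character that represents $\theta$.}
The map $t\mapsto(h(t),\theta t)$ is not irrational in $H\times\R$, with the lattice $\Delta_r\times\Z$. Otherwise the mean in \eqref{eq:nonzero} would vanish by Theorem \ref{thm:equi}. So some non-zero rational character of $H\times\R$ sends this map to a polynomial with derivative in $\Q[t]$. Because $h$ is irrational in $H$, this character does not vanish on the factor $\R$. After rescaling, we obtain a rational character $\eta$ of $H$, possibly zero, such that
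\[
(\eta\circ h)'-\theta\in\Q[t].
\]

Let $\lambda_i$ be as in \eqref{eq:eta}. For $i\ge1$ we have $\lambda_i(\xi_x)\in\Q$, so $\lambda_i=0$ by Lemma \ref{lem:generic}. Put $\lambda:=\lambda_0$. Then $\rho:=\theta-\lambda(\xi_x)$ is rational, so $\lambda(\xi_x)\in W$. Since $x$ is $W$-generic, $\lambda$ is a character of $G$, and thus $\lambda(\xi_x)=\lambda(\xi)$. In summary, $\lambda(\zeta)=0$ and
\begin{equation}\label{eq:summary}
\theta=\lambda(\xi)+\rho,\qquad\qquad\eta(h_b(t))=t\,\lambda(\log b)\quad\text{for all }b\in Lc .
\end{equation}

\emph{Step 2: $q\rho\in\Z$ and $\eta(\Delta_r)\subset\Z$.}
The group $\Delta':=\{\delta\in\Delta_r:\eta(\delta)\in\Z\}$ is normal and of finite index in $\Delta_r$. The function $y\Delta'\mapsto e(-\eta(y))F(y\Delta_r)$ is continuous on $H/\Delta'$. By \eqref{eq:summary}, $e(-n\theta)=e(-n\rho)e(-\eta(h(n)))$. Apply Theorem \ref{thm:equi} on $H/\Delta'$, along subprogressions on which $e(-n\rho)$ is constant. This shows that the mean in \eqref{eq:nonzero} equals
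\[
\Big(\E_n\,e\big(-(qn+r)\rho\big)\Big)\int_{H/\Delta'}e(-\eta(y))F(y\Delta_r)\,dy .
\]
Both factors are therefore non-zero. The first gives $q\rho\in\Z$. Right multiplication by $\delta\in\Delta_r$ preserves the measure on $H/\Delta'$ and multiplies the integrand by $e(-\eta(\delta))$. So the second gives $\eta(\Delta_r)\subset\Z$.

\emph{Step 3: $\lambda(L\cap\Gamma)\subset\Z$.}
Let $\delta\in L\cap\Gamma$ and put $b:=(\delta\gamma)^{1/q}$. Then $b\in Lc$ and $b^q\in\Gamma$. Applying \eqref{eq:period} to $c$ and to $b$, we get
\[
h_b(r+q)\,c^{\bp(r)}\Gamma^k=b^{\bp(r+q)}\Gamma^k=b^{\bp(r)}\Gamma^k=h_b(r)\,c^{\bp(r)}\Gamma^k .
\]
Hence $h_b(r)^{-1}h_b(r+q)\in\Delta_r$. By Step 2 and \eqref{eq:summary}, the number
\[
\eta(h_b(r+q))-\eta(h_b(r))=q\,\lambda(\log b)=\lambda(\delta)+\lambda(\gamma)=\lambda(\delta)
\]
is an integer.

Lemma \ref{lem:eigen}(b) now gives $\theta=\lambda(\xi)+\rho\in\sigma(T)$.
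\end{proof}

\end{document}
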